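\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\risk}{\mathcal R}
\newcommand{\vl}{\underline v}

\title{Full Surplus Extraction in the Sale of Training Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monopolist sells supplementary data to a buyer who privately knows how well his own model predicts. A contract is one file at one upfront price, but the file may use many labeled cases on which the buyer can run his model. As the number of cases grows, a price schedule is compatible with efficient trade if and only if it stays below willingness to pay and is monotone in the \emph{less noisy} order on private datasets. This holds for any number of classes and any distribution of types. Under cross-entropy or Brier loss, the seller therefore extracts the full surplus from every population, and we identify all losses with this property. Under classification error, she obtains at least half of each buyer's willingness to pay, at least $25/27$ of it in hypothesis testing, and all of it from any classifier whose precision is at least $2/3$ on every label.
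\end{abstract}

\section{Introduction}

Firms that deploy predictive models buy labeled data from outside suppliers, and they differ widely in how much they need it. A firm with an accurate classifier gains little from a supplementary dataset, while a firm with a poor classifier gains a great deal. The supplier sees neither classifier. How much of this difference can she capture through the design of the data she sells?

\citet{HZZ}, henceforth HZZ, pose this question as a screening problem in which the buyer's type is an information structure. A buyer can always degrade his own predictions, so his utility must be monotone in the order of \citet{Blackwell}. In hypothesis testing, under the regularity condition of \citet{MM}, this constraint removes all gains from versioning, and one price for full information is optimal. HZZ extend the conclusion to multiclass problems in which labels are contaminated in a specified way. Unrestricted multiclass datasets lie outside their results, and for irregular distributions they give a duality criterion rather than a solution.

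In those results, a dataset is summarized by one prediction about one case. An actual dataset contains many labeled cases, and the buyer can run his model on each of them. We show that this feature reverses the conclusion and makes the general problem tractable.

We keep the contracts of HZZ. The seller (she) posts a menu of files and prices. The buyer (he) picks one, pays once, and sends no further message. The state, his predictions, and his action cannot be contracted on, and the file is conditionally independent of his private data. The one addition is that the seller knows the labels of $K$ auxiliary cases and may let the file depend on them. These cases do not affect the buyer's payoff. The posted-price theorems of HZZ concern $K=0$.

Our main result describes all price schedules that the seller can approach while giving every buyer full information, as $K$ grows. Apart from participation, one constraint survives: a buyer cannot be charged more than any type whose dataset is noisier than his, in the sense of \citet{KM}. The seller removes every other constraint by \emph{locking} the file. She encrypts it with a key derived from the auxiliary labels and adds checksums that let a sufficiently good model recover the key. A buyer who takes the cheap contract meant for a better model cannot open it.

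The characterization has three consequences, none of which needs a regularity condition.
\begin{enumerate}
\item Under cross-entropy or Brier loss, the seller extracts the full surplus in the limit, for any number of classes and arbitrary private datasets. She does not need to know the distribution of types. A loss has this property exactly when its Bayes risk is a limit of sums of class-weighted least-squares risks.
\item In hypothesis testing, each buyer pays at least $25/27$ of his willingness to pay. He pays all of it if neither of his error rates exceeds one half. Under the uniform distribution, the optimal menu for $K=0$ collects $58\%$ of the surplus, and locked files collect more than $99\%$.
\item In multiclass classification, each buyer pays at least half of his willingness to pay. He pays all of it if each label that his classifier outputs is right at least two thirds of the time. The threshold $2/3$ does not depend on the number of classes and cannot be lowered.
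\end{enumerate}

\subsection*{An Illustrative Example: Three Content Labels}

An AI provider must decide whether a response is safe or harmful, and the two are equally likely. His classifier errs with probability $e$ in either state, so the true label is worth $e$ to him. Three quarters of providers are strong, with $e=0.1$. The rest are weak, with $e=0.4$. The full surplus is $0.175$.

Suppose first that the seller's signal concerns this response alone. The value of any signal is convex in $e$ and vanishes at $e=0$. A signal worth $w$ to a strong provider is therefore worth at least $4w$ to a weak one. If the strong provider buys it, he pays at most $w$, and the weak provider pays at most $0.4-3w$. Revenue is at most $0.1$, which a posted price attains.

Now let the seller supply two more responses and disclose only whether each has the same label as the first. Running the classifier on all three gives three independent opinions about the first label. Their majority errs with probability $3e^2-2e^3$. The disclosure is thus worth $0.072$ to a strong provider and only $0.048$ to a weak one. The seller can sell it for $0.072$ and sell the true label for $0.4$. No provider keeps a rent, and revenue rises to $0.154$. With more responses and a better code, the two values approach $0.1$ and $0$, and revenue approaches $0.175$.

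\subsection*{Related Literature}

The paper belongs to the literature on selling information to a privately informed decision maker. \citet{BBS} solve the problem with two states and two actions when the buyer's type is his belief. \citet{BCVZ} and \citet{KSY} ask when full information at a posted price is optimal or nearly so. We use the ex ante model of HZZ, in which the type is an experiment.

Full surplus extraction usually rests on contingent payments, as in \citet{CM} and \citet{MR}. \citet{BKP} obtain it in information sales when payments may depend on the seller's signal, and \citet{Krahmer} obtains it by secretly randomizing disclosures and checking reports against them. \citet{JS} relax incentive constraints by linking many decisions. Here the price is fixed before any signal arrives, and the buyer reports no signal.

Two recent papers are closest to ours. \citet{CFG} characterize when side information can serve as a key for perfectly secret communication. They use their condition to characterize full extraction by a data monopolist who faces two types. The idea of screening data buyers by encryption is theirs. \citet{SSI} studies extraction by a broker who may correlate her signal with the buyer's. We retain conditional independence, allow any distribution of types, and obtain an exact condition in the limit of many cases. The resulting constraint resembles those of mechanism design with evidence \citep{GL,BW}, although the seller never sees any evidence.

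Our tools come from information theory, whose coding methods \citet{LT} bring to persuasion. The link between secrecy and the less noisy order is due to \citet{CK}. Our lock is the one-way key agreement of \citet{AC} and \citet{Maurer}, built from the hashing arguments of \citet{SW} and \citet{BBCM} and applied uniformly to compact sets of types. We also use the tensorization of the order \citep[see][]{PW} and its quadratic characterization \citep{vanDijk,MP}. We include proofs of these known facts. To our knowledge, the characterization of price schedules, the thresholds for classification error, and the description of the losses that permit full extraction are new.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:principle} states the characterization. Sections~\ref{sec:hyp} and~\ref{sec:multi} apply it to hypothesis testing and multiclass classification. Section~\ref{sec:disc} dispenses with auxiliary cases and discusses the limits of the results.

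\section{Model}\label{sec:model}

\paragraph{Decision problem and private datasets.}
Each case has a state $\omega\in\Omega=\{1,\dots,m\}$, drawn from a prior $\pi$ with full support. We describe the decision problem by its Bayes risk $G(\mu)$, the least expected loss at belief $\mu$ relative to knowing the state. We assume that $G:\Delta(\Omega)\to\mathbb R_+$ is continuous and concave and vanishes exactly at the degenerate beliefs. With finitely many actions, the last condition says that no action is optimal in two states. For a finite random variable $X$, write
\[
\risk(\omega\mid X)=\E\,G\bigl(\Pr(\omega\in\cdot\mid X)\bigr).
\]

A private dataset is an $m\times n$ stochastic matrix $P$. Its entry $P(s\mid\omega)$ is the probability that the buyer's model outputs label $s$ in state $\omega$. Let $\Theta$ be the compact set of all such matrices. The buyer knows $P$, and the seller knows only its distribution $F$, which can be any Borel probability measure on $\Theta$. The buyer's willingness to pay for full information is
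\[
v(P)=\risk(\omega\mid s),\qquad s\sim P(\cdot\mid\omega).
\]

\paragraph{Example: multiclass classification.}
Under \emph{classification error}, $G(\mu)=1-\max_\omega\mu_\omega$. Under \emph{cross-entropy}, $G(\mu)=-\sum_\omega\mu_\omega\log\mu_\omega$. Under \emph{Brier loss}, $G(\mu)=1-\sum_\omega\mu_\omega^2$. Logarithms are to base two, $H$ denotes entropy, and $I$ denotes mutual information.

\paragraph{Dataset contracts.}
There are $K+1$ cases, and the pairs $(\omega_i,s_i)$, $i=0,\dots,K$, are independent and identically distributed. Only case $0$ affects the buyer's payoff. A dataset of size $K$ is a kernel $E:\Omega^{K+1}\to\Delta(Y)$ with a finite set $Y$. Its output $y$ is independent of $(s_0,\dots,s_K)$ given the states. The seller can produce any dataset at no cost. The buyer pays first, then observes $y$ and all his own predictions, and then acts. His expected loss is
\[
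L(P,E)=\risk(\omega_0\mid s_0,\dots,s_K,y)\in[0,v(P)].
\]
With finitely many actions, this is an instance of the general model of HZZ, with state $(\omega_0,\dots,\omega_K)$ and private signal $(s_0,\dots,s_K)$.

\paragraph{Designer's problem.}
A mechanism of size $K$ assigns to each type a dataset $E_P$ of size $K$ and a price $t_P\ge0$, with $t_P$ and $L(P,E_P)$ Borel in $P$. It must satisfy
\begin{align}
L(P,E_P)+t_P&\le L(P,E_Q)+t_Q &&(P,Q\in\Theta),\tag{IC}\\
L(P,E_P)+t_P&\le v(P) &&(P\in\Theta).\tag{IR}
\end{align}
Because $L$ presumes optimal use of the data, IC covers joint deviations in the report and the action. A finite menu, together with the option of not buying, induces such a mechanism.

Let $\Rev_K(F)$ be the supremum of $\int t_P\,dF$. Extra cases can be ignored, so $\Rev_K(F)$ is nondecreasing in $K$. Call its limit $\Rev_\infty(F)$. The seller \emph{extracts the full surplus} if $\Rev_\infty(F)=\int v\,dF$.

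\begin{definition}
A Borel price schedule $t:\Theta\to\mathbb R_+$ is \emph{attainable} if there is a sequence of mechanisms, of any sizes, along which $t_P\to t(P)$ and $L(P,E_P)\to0$ in $F$-probability.
\end{definition}

\section{A monotonicity principle for data sales}\label{sec:principle}

Let $P$ and $Q$ be private datasets, possibly with different numbers of labels, and let $s^P$ and $s^Q$ be their outputs. Following \citet{KM}, call $Q$ \emph{less noisy} than $P$, written $Q\succeq P$, if
\[
I(Z;s^Q)\ge I(Z;s^P)
\]
for every joint law of a finite variable $Z$ and the state, where the outputs depend on $Z$ only through the state. The law of the state need not be $\pi$. The relation is transitive and closed.

Blackwell dominance implies $\succeq$, but the converse fails. For a standard example, take two equally likely states. A classifier that abstains with probability $4e(1-e)$ and is otherwise correct is less noisy than a symmetric classifier with error rate $e<1/2$. Yet its classification error is $2e(1-e)>e$.

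A schedule $t$ satisfies \emph{less noisy monotonicity} on $T\subseteq\Theta$ if
\begin{equation}
t(Q)\le t(P)\qquad(P,Q\in T,\ Q\succeq P).\tag{LM}
\end{equation}

\begin{theorem}[Monotonicity principle]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] A schedule $t$ is attainable if and only if there is a Borel set $T$ with $F(T)=1$ on which $t\le v$ and LM holds.
\item[(ii)] Let $T$ be compact, and let $t\ge0$ be continuous on $T$ and satisfy $t\le v$ and LM there. For each $\varepsilon>0$, there is a finite menu, independent of $F$, such that every optimal choice of every $P\in T$ has a price within $\varepsilon$ of $t(P)$ and leaves a loss of at most $\varepsilon$.
\end{enumerate}
\end{theorem}

The largest schedule that satisfies both conditions on all of $\Theta$ is the \emph{price floor}
\begin{equation}\label{eq:floor}
\vl(Q)=\min\{v(P):P\in\Theta,\ Q\succeq P\}.
\end{equation}

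\begin{corollary}\label{cor:full}
The price floor is attainable for every $F$, so $\Rev_\infty(F)\ge\int\vl\,dF$. The seller extracts the full surplus if and only if $v$ satisfies LM on a set of full measure.
\end{corollary}

When every buyer receives full information, utility is a constant minus the price. The Blackwell monotonicity of HZZ then says that LM holds for Blackwell-comparable pairs. Theorem~\ref{thm:main} extends that requirement to the less noisy order and shows that incentive compatibility requires nothing more.

\paragraph{Why the principle holds.}
The theorem follows from two lemmas. The first says that a file can be locked against all types that are not less noisy than its intended buyer.

\begin{lemma}[Locks]\label{lem:lock}
Let $P_0\in\Theta$, and let $\mathcal B\subseteq\Theta$ be a compact set that contains no $Q\succeq P_0$. There are a neighborhood $\mathcal A$ of $P_0$ and datasets $E^K$ of size $K$ such that, as $K\to\infty$,
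\[
\sup_{P\in\mathcal A}L(P,E^K)\to0,\qquad
\sup_{Q\in\mathcal B}\bigl[v(Q)-L(Q,E^K)\bigr]\to0.
\]
\end{lemma}

If $Q\not\succeq P_0$, some noisy feature $Z$ of the state has lower conditional entropy under $P_0$ than under $Q$. The seller generates this feature on many auxiliary cases and publishes a checksum whose length per case lies between the two entropies. Type $P_0$ can reconstruct the features. For type $Q$, a second checksum of the same features is almost uniformly distributed, so it can serve as a key. Finitely many such keys handle all of $\mathcal B$, and their sum encrypts $\omega_0$.

The second lemma says that no other lock exists.

\begin{lemma}[No lock against a less noisy type]\label{lem:nolock}
Let $Q\succeq P$, and let $E_k$ be datasets of any sizes. If $L(P,E_k)\to0$, then $L(Q,E_k)\to0$.
\end{lemma}

Lemma~\ref{lem:nolock} makes LM necessary. For sufficiency, the seller offers each type a file at slightly less than $t$ and locks it against the types who are meant to pay more. Each buyer then strictly prefers to buy, and he cannot open any file that is much cheaper than his own. Appendix~\ref{app:main} gives the proofs.

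The applications use the following form of the order, due to \citet{vanDijk} and \citet{MP}. Priors are row vectors, and sums omit labels that never occur.

\begin{lemma}[Least-squares criterion]\label{lem:chi}
The following are equivalent.
\begin{enumerate}
\item[(a)] $Q\succeq P$.
\item[(b)] For every full-support prior $\mu$ and every $\zeta\in\mathbb R^m$,
\begin{equation}\label{eq:chi}
\sum_s\frac{(\zeta Q)_s^2}{(\mu Q)_s}\ \ge\ \sum_s\frac{(\zeta P)_s^2}{(\mu P)_s}.
\end{equation}
\item[(c)] For every full-support prior $\mu$ and every $f:\Omega\to\mathbb R$,
\[
\E_\mu\Var\bigl(f(\omega)\mid s^Q\bigr)\le\E_\mu\Var\bigl(f(\omega)\mid s^P\bigr).
\]
\end{enumerate}
In (b), it suffices to check vectors $\zeta$ whose entries sum to zero.
\end{lemma}

\section{Hypothesis testing}\label{sec:hyp}

We now take the main setting of HZZ: two equally likely states, two labels, and classification error. Let $a=P(2\mid1)$ and $b=P(1\mid2)$ be the Type I and Type II error rates.\footnote{The joint error probabilities in HZZ are $\alpha=a/2$ and $\beta=b/2$.} After relabeling, the type space is
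\[
D=\{(a,b)\in\mathbb R_+^2:a+b\le1\}.
\]
Put $\eta=1-a-b$ and $c=\max\{a,b\}$. Then $v=(1-\eta)/2$, and a type is informative when $\eta>0$.

\begin{theorem}\label{thm:hyp}
The price floor is
\begin{equation}\label{eq:hypfloor}
\vl(a,b)=
\begin{cases}
v(a,b)&\text{if }c\le\frac12\text{ or }\eta=0,\\[3pt]
\dfrac12-\dfrac{\eta}{4\sqrt{c(1-c)}}&\text{otherwise.}
\end{cases}
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] $\vl\ge\frac{25}{27}v$, so the seller obtains at least $25/27$ of the surplus for every $F$.
\item[(ii)] If both error rates are at most $1/2$ almost surely, she extracts the full surplus.
\item[(iii)] If $F$ has a positive density on $D$, every attainable schedule is at most $\vl$ almost everywhere, and full extraction fails.
\end{enumerate}
\end{theorem}

The schedule \eqref{eq:hypfloor} is continuous on $D$. By Theorem~\ref{thm:main}(ii), one sequence of menus approaches it for all populations at once.

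Suppose, for instance, that $F$ is uniform. The full surplus is $1/3$. The density is regular, so by Theorem~2 of HZZ a posted price is optimal at $K=0$, and $\Rev_0(F)=\max_p p(1-4p^2)\approx0.1925$. In contrast,
\[
\Rev_\infty(F)\ \ge\ \frac13-\int_{1/2}^1(1-c)^2\Bigl(\frac1{2\sqrt{c(1-c)}}-1\Bigr)dc\ \approx\ 0.3305 .
\]

\subsection{Proof of Theorem~\ref{thm:hyp}}

\paragraph{Step 1: Reduce the order to two coordinates.}
An uninformative type is less noisy only than other uninformative types, and it has the largest value $v=1/2$. For an informative type, define
\[
A=\frac{a(1-a)}{\eta^2},\qquad B=\frac{b(1-b)}{\eta^2}.
\]
Take $\mu=(1-\theta,\theta)$ and $\zeta=(-1,1)$ in \eqref{eq:chi}. The reciprocal of the sum for this type is
\[
\frac{(a+\theta\eta)(1-a-\theta\eta)}{\eta^2}=(1-\theta)A+\theta B+\theta(1-\theta).
\]
The last term is the same for all types. Hence $Q\succeq P$ if and only if $A(Q)\le A(P)$ and $B(Q)\le B(P)$.

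Direct calculation gives $A-B=(a-b)/\eta$ and
\begin{equation}\label{eq:g}
\eta^{-2}=g(A,B):=1+2(A+B)+(A-B)^2 .
\end{equation}
Since $g\ge(1+|A-B|)^2$, these two equations assign a unique informative type to every $(A,B)\in\mathbb R_+^2$, and they do so continuously. Note that $v=\frac12(1-g^{-1/2})$ is increasing in $g$. Also, $B-A\le1$ exactly when $b\le1/2$, and $A-B\le1$ exactly when $a\le1/2$.

\paragraph{Step 2: Compute the floor.}
We minimize $g(A',B')$ over $A'\ge A$ and $B'\ge B$. The function $g$ is convex, with gradient $2(1+A-B,\ 1+B-A)$. If $c\le1/2$, the gradient at $(A,B)$ is nonnegative, so $(A,B)$ is a minimizer and $\vl=v$. If $b>1/2$, then $B-1>A$, and
\[
g(A',B')=4B'+(B'-A'-1)^2\ge4B,
\]
with equality at $(B-1,B)$. The case $a>1/2$ is symmetric. This proves \eqref{eq:hypfloor}, and Corollary~\ref{cor:full} gives (ii).

\paragraph{Step 3: Bound the rent.}
Let $c>1/2$ and $\eta>0$, and put $w=\eta/\sqrt{c(1-c)}$. Since $\eta\le1-c<1/2$, we have $\eta(1-\eta)\le c(1-c)$. Thus $w^2\le\eta/(1-\eta)\le1$, and
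\[
\frac{\vl}{v}=\frac{1-w/2}{1-\eta}\ge\Bigl(1-\frac w2\Bigr)(1+w^2)
=\frac{25}{27}+\frac12\Bigl(w-\frac13\Bigr)^2\Bigl(\frac43-w\Bigr)\ge\frac{25}{27}.
\]
This proves (i).

\paragraph{Step 4: Show that the floor is the highest attainable schedule.}
Let $t$ be attainable, and let $T$ be the set from Theorem~\ref{thm:main}(i). Under a positive density, $T$ is dense in $D$. It suffices to consider an informative $Q\in T$ with $b>1/2$ and coordinates $(A,B)$. For $\varepsilon>0$, the informative types $P$ with
\[
A(P)>A,\qquad B(P)>B,\qquad v(P)<\vl(Q)+\varepsilon
\]
form an open subset of $D$. It contains the type with coordinates $(B-1,B+\xi)$ for small $\xi>0$, so it meets $T$. For $P$ in the intersection, $t(Q)\le t(P)\le v(P)<\vl(Q)+\varepsilon$. Hence $t(Q)\le\vl(Q)$. Finally, $\vl<v$ whenever $c>1/2$ and $\eta>0$, so $v$ is not attainable, and full extraction fails by Corollary~\ref{cor:full}. \qed

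\section{Multiclass classification}\label{sec:multi}

We return to arbitrary $m$, $n$, and $\pi$, and we impose no structure on the private datasets. When $n=m$, the \emph{precision} of a label $s$ that occurs with positive probability is $\Pr(\omega=s\mid s)$.

\begin{theorem}\label{thm:multi}
Suppose that the loss is classification error.
\begin{enumerate}
\item[(i)] $\vl\ge v/2$, so the seller obtains at least half of the surplus for every $F$.
\item[(ii)] Let $Q$ be an $m\times m$ dataset under which every label occurs and has precision at least $2/3$. Then $v(P)\ge v(Q)$ whenever $Q\succeq P$, for $P$ with any number of labels. Hence $\vl(Q)=v(Q)$, and the seller extracts the full surplus from every population of such classifiers.
\item[(iii)] The last conclusion of (ii) is false for every threshold below $2/3$.
\end{enumerate}
\end{theorem}

Part (i) compares classification error with Brier loss. The abstaining classifier of Section~\ref{sec:principle} shows, as $e\to0$, that the bound $\vl\ge v/2$ cannot be improved. Part (ii) is a statement about $Q$ alone, so a precise classifier pays its full value under $\vl$ whatever the other buyers own. The proof writes $P=QW$ for a matrix $W$ that may have negative entries. The less noisy order limits these entries, and precision ensures that they cannot raise accuracy.

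We next ask which losses permit full extraction from \emph{every} population. For class weights $\lambda\in\mathbb R_{++}^m$ and a target $f:\Omega\to\mathbb R$, define the weighted least-squares risk
\[
G_{\lambda,f}(\mu)=\min_{z\in\mathbb R}\sum_\omega\mu_\omega\lambda_\omega\bigl(f(\omega)-z\bigr)^2 .
\]
Let $\mathcal C$ be the closure, under pointwise convergence, of the set of finite sums of such functions.

\begin{theorem}\label{thm:loss}
The seller extracts the full surplus for every $n$ and every $F$ if and only if $G\in\mathcal C$. In that case, for each $n$, she can do so with menus that do not depend on $F$. Cross-entropy and Brier loss belong to $\mathcal C$. No decision problem with finitely many actions does.
\end{theorem}

Appendix~\ref{app:multi} proves both theorems.\footnote{For a related description of the less noisy order through operator convex divergences, see \citet{MZ}.}

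\paragraph{Applications.}
The results cover the following environments.

\textit{Probabilistic prediction.} A buyer who is scored by cross-entropy or Brier loss keeps no rent in the limit. This holds for all private datasets, including each contamination model in HZZ.

\textit{Regression.} If the states are distinct real numbers and the loss is squared error, then $G=G_{\mathbf1,f}$ with $f(\omega)=\omega$. Full extraction again holds for every population.

\textit{Private sample size.} Suppose that the types are totally ordered by Blackwell dominance, as when they differ only in how many measurements they take of each case. Then full extraction holds for every loss. Indeed, suppose $Q\succeq P$. If $P$ is a garbling of $Q$, then $v(Q)\le v(P)$. If $Q$ is a garbling of $P$, the two conditional entropies of the state are equal. Strict concavity of entropy then implies that the garbling preserves posteriors, so $v(Q)=v(P)$.

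\section{Discussion}\label{sec:disc}

\subsection{Without auxiliary cases}

The seller need not have cases that are irrelevant to the buyer. Suppose instead that she labels a corpus of $N$ independent cases and that the buyer's loss is the average over all of them. An \emph{$\ell$-bit hash} discloses a uniformly random function $h:\Omega^N\to\{0,1\}^\ell$ together with its value at the true labels. Write $\mathsf H(P)=H(\omega\mid s^P)$ under the prior $\pi$.

\begin{proposition}[Selling data by the bit]\label{prop:bits}
\leavevmode
\begin{enumerate}
\item[(i)] Let the loss be cross-entropy, and let $0<\varepsilon<1$. Offer an $\ell$-bit hash at price $(1-\varepsilon)\ell/N$ for each $\ell\le\lceil N(1+\log m)\rceil$. For all $N$ above a bound that depends only on $m$ and $\varepsilon$, every type $P$ pays at least $(1-\varepsilon)(v(P)-\varepsilon)$.
\item[(ii)] Let the loss be arbitrary, and let $T$ be a compact set on which $\mathsf H(Q)\le\mathsf H(P)$ implies $v(Q)\le v(P)$. For large $N$, a menu of hashes satisfies the conclusion of Theorem~\ref{thm:main}(ii) with $t=v$.
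\end{enumerate}
\end{proposition}

Under cross-entropy, a linear tariff thus approaches perfect price discrimination, and it uses no information about the buyer or the prior. One bit is worth at most one bit to anybody, which limits rents. Each buyer can nevertheless correct all his errors with about as many bits as he lacks, which makes trade efficient.

\subsection{Comparison with posted pricing}

At $K=0$, a partial signal that is useful to an accurate buyer tends to be even more useful to an inaccurate one. A locked file is useful only in combination with accurate predictions. The seller can therefore serve buyers whom a posted price excludes without tempting those whom it serves.

\begin{proposition}\label{prop:posted}
Let the loss be classification error, and suppose that the support of $F$ contains types with arbitrarily small positive $v$. For all large $K$, some menu with two datasets earns strictly more than every posted price for full information.
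\end{proposition}

The hypothesis holds for every positive density on $D$, so it covers all the populations in Theorem~2 of HZZ. Appendix~\ref{app:disc} proves both propositions.

\subsection{Limits of the results}

When $v$ violates LM, we characterize the schedules compatible with efficient trade and bound $\Rev_\infty$ from below, but we do not compute $\Rev_\infty$. The seller may then gain by leaving some buyers imperfectly informed. Without auxiliary cases, we give only sufficient conditions for full extraction. We also do not determine the optimal rate of convergence in $K$.

The model treats computation as free, and our decoders search exhaustively. It also fixes the buyer's accuracy, so he cannot open a lock by labeling the auxiliary cases by hand. Finally, a seller who could read the buyer's predictions before delivery could simply grade them. Our contracts rule this out, and Theorem~\ref{thm:main} measures how much she can achieve without it.

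\appendix

\section{Proof of the monotonicity principle}\label{app:main}

\subsection{Two preliminary lemmas}

\begin{lemma}[Continuity]\label{lem:cont}
For each $\delta>0$, there is $\delta'>0$ with the following property. If the laws of $(\omega,X)$ and $(\omega',X')$ are within $\delta'$ in total variation, then $|\risk(\omega\mid X)-\risk(\omega'\mid X')|\le\delta$. The number $\delta'$ does not depend on the finite range of $X$ and $X'$.
\end{lemma}

\begin{proof}
A continuous concave function on the simplex is the infimum of its linear majorants. By compactness, there are finitely many vectors $u_1,\dots,u_p$ with $G(\mu)\le\min_j u_j\cdot\mu\le G(\mu)+\delta/2$ for all $\mu$. With $\min_j u_j\cdot\mu$ in place of $G$, the risk is the least expected loss over rules that choose $j$ as a function of the observation. The expected loss of each rule differs between the two laws by at most $2\delta'\max_j\|u_j\|_\infty$. Choose $\delta'$ to make this at most $\delta/2$.
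\end{proof}

In particular, $v$ and $L(\cdot,E)$ are continuous. Moreover, suppose that the state can be guessed from $X$ with error probability at most $\delta'$. Comparing the pair ($X$, guess) with the pair ($X$, state) shows that the risk is at most $\delta$.

\begin{lemma}[Hashing]\label{lem:hash}
Let $(Z_i,X_i)$, $i=1,\dots,k$, be independent copies of a finite pair in which $Z_i$ takes at most $r$ values. Put $\bar H=H(Z_1\mid X_1)$, $Z=(Z_i)_i$, and $X=(X_i)_i$. Let $h$ be an independent, uniformly random function from the range of $Z$ to a set of size $M$. For $\gamma>0$, let
\[
\epsilon_k=\frac{8r}{k\gamma^2}+2^{-k\gamma/4}.
\]
\begin{enumerate}
\item[(a)] If $\log M\ge k(\bar H+\gamma)$, then $Z$ can be recovered from $(X,h,h(Z))$ with error probability at most $\epsilon_k$.
\item[(b)] If $\log M\le k(\bar H-\gamma)$, then the law of $(X,h,h(Z))$ is within $\epsilon_k$ in total variation of the law in which $h(Z)$ is replaced by an independent uniform variable.
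\end{enumerate}
\end{lemma}

\begin{proof}
Write $p(z\mid x)$ for the conditional law of $Z$. Call $(z,x)$ typical if $-\log p(z\mid x)$ is within $k\gamma/2$ of $k\bar H$. The variable $-\log p(Z\mid X)$ has mean $k\bar H$. Its variance is at most $2rk$, because $q\log^2q\le2$ on $[0,1]$. By Chebyshev's inequality, $(Z,X)$ is atypical with probability at most $8r/(k\gamma^2)$.

(a) For each $x$, at most $2^{k(\bar H+\gamma/2)}$ values of $z$ are typical. Guess a typical value with the observed hash. Each wrong value has that hash with probability $1/M$, so some wrong typical value has it with probability at most $2^{-k\gamma/2}$.

(b) Fix $x$, and let $p'$ be the restriction of $p(\cdot\mid x)$ to typical values. Its atoms are at most $2^{-k\gamma/2}/M$. For each hash value $u$, the sum $\sum_zp'(z)\mathbf1\{h(z)=u\}$ has mean $\sum_zp'(z)/M$ and variance at most $\sum_zp'(z)^2/M\le2^{-k\gamma/2}/M^2$. The expected absolute deviations, summed over $u$, are therefore at most $2^{-k\gamma/4}$. The atypical values add at most their probability to the total variation distance. Now average over $x$.
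\end{proof}

\subsection{Proof of Lemma~\ref{lem:lock}}

If $\mathcal B$ is empty, disclose $\omega_0$. Suppose that it is not.

\paragraph{One test for each type.}
Fix $Q\in\mathcal B$. Since $Q\not\succeq P_0$, there is a joint law of a finite variable $Z$ and the state under which $H(Z\mid s^{P_0})<H(Z\mid s^Q)$. Let $\mu$ be the law of the state, and put $\kappa=\min_\omega\pi_\omega$.

The seller processes an auxiliary case $i$ as follows. With probability $\kappa\mu_{\omega_i}/\pi_{\omega_i}$, she marks it, setting $U_i=1$, and draws $Z_i$ from the conditional law of $Z$ given $\omega_i$. Otherwise she sets $U_i=0$ and $Z_i=*$. A case is marked with probability $\kappa$, and the state of a marked case has law $\mu$. For a buyer of type $P$, therefore,
\[
\bar H(P):=H(Z_i\mid s_i,U_i)=\kappa H(Z\mid s^P).
\]
This function is continuous in $P$. Choose $\rho,\gamma>0$ with $\bar H(P_0)<\rho-\gamma$ and $\bar H(Q)>\rho+2\gamma$.

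By compactness, finitely many such tests, indexed by $j=1,\dots,d$, have the property that every $Q\in\mathcal B$ satisfies $\bar H_j(Q)>\rho_j+2\gamma_j$ for some $j$. Define the neighborhood
\[
\mathcal A=\{P:\bar H_j(P)<\rho_j-\gamma_j\text{ for all }j\}.
\]

\paragraph{The dataset.}
Form $d$ disjoint blocks of $k=\lfloor K/d\rfloor$ auxiliary cases, and identify $\Omega$ with $\mathbb Z_m$. In block $j$, the seller applies test $j$ to each case and obtains a vector $Z^j$. She independently draws a uniformly random function $h_j=(h_j',h_j'')$ with values in $\{1,\dots,M_j\}\times\mathbb Z_m$, where $M_j=\lceil2^{k\rho_j}\rceil$. The output $y$ consists of all the marks, the functions $h_j$, the checksums $h_j'(Z^j)$, and the ciphertext
\[
\omega_0+\sum_{j=1}^dh_j''(Z^j)\pmod m .
\]
It depends only on the states and the seller's randomization, as required.

\paragraph{Types in $\mathcal A$ open it.}
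Apply Lemma~\ref{lem:hash}(a) to $h_j'$, with $X_i=(s_i,U_i)$. A type in $\mathcal A$ recovers every $Z^j$, and hence $\omega_0$, with an error probability that tends to zero uniformly on $\mathcal A$. By Lemma~\ref{lem:cont}, his loss tends to zero uniformly.

\paragraph{Types in $\mathcal B$ do not.}
Take $Q\in\mathcal B$ and $j$ with $\bar H_j(Q)>\rho_j+2\gamma_j$. For all large $k$, independently of $Q$,
\[
\log(mM_j)\le k(\rho_j+\gamma_j)\le k(\bar H_j(Q)-\gamma_j).
\]
Apply Lemma~\ref{lem:hash}(b) to $h_j$. Block $j$ is independent of case $0$ and of all other cases and blocks. Replacing $h_j(Z^j)$ by an independent uniform pair therefore changes the joint law of $\omega_0$ and the buyer's observations by $o(1)$ in total variation, uniformly on $\mathcal B$.

After the replacement, the ciphertext is uniform and independent of $\omega_0$ and of his other observations. Everything that he observes other than $s_0$ is then independent of $(\omega_0,s_0)$, so his risk is $v(Q)$. Lemma~\ref{lem:cont} completes the proof. \qed

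\subsection{Proof of Lemma~\ref{lem:nolock}}

Fix a dataset. Generate the outputs of both $P$ and $Q$ on every case, independently given the states. Starting from the outputs of $P$, replace them by those of $Q$ one case at a time.

At step $i$, let $V$ consist of $y$ and the current outputs on the other cases. Given $V$, the pair $(\omega_0,\omega_i)$ has some joint law, and each output on case $i$ is drawn from its matrix given $\omega_i$. The definition of $Q\succeq P$, with $Z=\omega_0$, gives
\[
H(\omega_0\mid V,s_i^Q)\le H(\omega_0\mid V,s_i^P).
\]
Chaining these inequalities yields
\[
H(\omega_0\mid y,s_0^Q,\dots,s_K^Q)\le H(\omega_0\mid y,s_0^P,\dots,s_K^P).
\]

Both $G$ and entropy are continuous and nonnegative and vanish exactly at the vertices of the simplex. For a sequence of random posteriors, the expectation of either one tends to zero if and only if the distance to the vertices tends to zero in probability. So $L(P,E_k)\to0$ sends the right side of the last inequality to zero, then the left side, and then $L(Q,E_k)$. \qed

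\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:full}}\label{app:menu}

\paragraph{Part (ii).}
We prove the claim with $3\varepsilon$ in place of $\varepsilon$. For $P_0\in T$, let
\[
\mathcal B(P_0)=\{Q\in T:t(Q)\ge t(P_0)+\varepsilon\}.
\]
This set is compact, and by LM it contains no $Q\succeq P_0$. Lemma~\ref{lem:lock} gives a neighborhood $\mathcal A(P_0)$. Shrink it so that $|t-t(P_0)|<\varepsilon$ on its intersection with $T$. Finitely many of these neighborhoods, centered at types $P_i$, cover $T$.

Put $\delta=\varepsilon/3$. For a common large $K$, there are datasets $E_i$ with $L(\cdot,E_i)\le\delta$ on $\mathcal A(P_i)$ and $L(\cdot,E_i)\ge v-\delta$ on $\mathcal B(P_i)$. Offer $E_i$ at price $p_i=(t(P_i)-2\varepsilon)_+$.

Let $Q\in T$, say $Q\in\mathcal A(P_i)$. Option $i$ has price at most $(t(Q)-\varepsilon)_+$. Any optimal choice of $Q$, with loss $L$ and price $p$, therefore satisfies
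\begin{equation}\label{eq:choice}
L+p\le\delta+(t(Q)-\varepsilon)_+ .
\end{equation}
If $t(Q)\le\varepsilon$, then $L$ and $p$ are at most $\delta$, and the claim holds.

If $t(Q)>\varepsilon$, the right side of \eqref{eq:choice} is at most $v(Q)-2\delta$. So $Q$ buys some option $j$, and $Q\notin\mathcal B(P_j)$. It follows that
\[
p=p_j\ge t(P_j)-2\varepsilon>t(Q)-3\varepsilon .
\]
Since $L+p\le t(Q)$ by \eqref{eq:choice}, we also have $p\le t(Q)$ and $L\le3\varepsilon$.

\paragraph{Part (i), sufficiency.}
By Lusin's theorem, there are compact sets $T_k\subseteq T$ with $F(T_k)\ge1-1/k$ on which $t$ is continuous. Apply (ii) to $T_k$ with $\varepsilon=1/k$. Let every type in $\Theta$ choose from the resulting menu, breaking ties by index. These mechanisms attain $t$.

\paragraph{Part (i), necessity.}
Let the mechanisms $(E^k_P,t^k_P)$ attain $t$. Pass to a subsequence along which $t^k_P\to t(P)$ and $L(P,E_P^k)\to0$ on a Borel set $T$ of full measure. IR gives $t\le v$ on $T$. For $P,Q\in T$ with $Q\succeq P$, IC gives
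\[
t^k_Q\le L(Q,E^k_P)+t^k_P .
\]
The first term on the right tends to zero by Lemma~\ref{lem:nolock}. Hence $t(Q)\le t(P)$.

\paragraph{The corollary.}
Since $\succeq$ is closed, $\Theta$ is compact, and $v$ is continuous, the minimum in \eqref{eq:floor} exists and $\vl$ is lower semicontinuous. Reflexivity gives $\vl\le v$, and transitivity gives LM. So $\vl$ is attainable.

Prices are bounded by $\max G$, so $\Rev_\infty(F)\ge\int t\,dF$ for every attainable $t$. Conversely, suppose that revenue tends to $\int v\,dF$ along a sequence of mechanisms. By IR, $0\le L(P,E_P)\le v(P)-t_P$, and the right side tends to zero in mean. Thus full extraction is equivalent to the attainability of $v$, and part (i) applies. \qed

\subsection{Proof of Lemma~\ref{lem:chi}}

Put $\zeta_\omega=\mu_\omega f(\omega)$. The sum in \eqref{eq:chi} then equals
\[
\E_\mu\bigl[\E(f\mid s)^2\bigr]=\E_\mu f^2-\E_\mu\Var(f\mid s).
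\]
Hence (b) and (c) are equivalent. Adding a constant to $f$ does not affect (c), so we may require the entries of $\zeta$ to sum to zero.

Let $\Delta(\mu)=H(\mu Q)-H(\mu P)$. If the state has law $\mu$, and its conditional law given $Z$ is $\mu_Z$, then
\[
I(Z;s^Q)-I(Z;s^P)=\Delta(\mu)-\E\,\Delta(\mu_Z).
\]
Every finite mixture of priors arises in this way, so (a) holds exactly when $\Delta$ is concave. The function $\Delta$ is continuous on the simplex and smooth in its interior. Its second derivative in direction $\zeta$ is $-1/\ln2$ times the left side of \eqref{eq:chi} minus the right side. So concavity is equivalent to (b). \qed

\section{Proofs for multiclass classification}\label{app:multi}

\subsection{Proof of Theorem~\ref{thm:multi}}

\paragraph{Part (i).}
Let $v_2$ be the willingness to pay under Brier loss. Since $1-\sum_\omega\mu_\omega^2$ is the sum of the variances of the class indicators, Lemma~\ref{lem:chi}(c) shows that $v_2$ satisfies LM. With $q=\max_\omega\mu_\omega$, we have $q^2\le\sum_\omega\mu_\omega^2\le q$. Hence $v\le v_2\le2v$, an inequality familiar from \citet{CH}. If $Q\succeq P$, then
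\[
v(Q)\le v_2(Q)\le v_2(P)\le2v(P).
\]

\paragraph{Part (ii).}
Put $J_{\omega s}=\pi_\omega Q(s\mid\omega)$ and $r_{\omega s}=J_{\omega s}/J_{ss}$. The precision assumption says that
\begin{equation}\label{eq:prec}
\sum_{\omega\ne s}r_{\omega s}\le\frac12\qquad\text{for every }s.
\end{equation}
So following the label is optimal, and $v(Q)=1-\sum_sJ_{ss}$. Also, $J$ is strictly diagonally dominant by columns, so $Q$ is invertible.

Let $Q\succeq P$. Replace the output of $P$ by the optimal prediction based on it. This garbling preserves $v(P)$ and the relation $Q\succeq P$. We may thus assume that $P$ is $m\times m$ and that $v(P)=1-\sum_j\pi_jP(j\mid j)$.

Let $W=Q^{-1}P$. Its rows sum to one, but its entries may be negative. For $s\ne j$, put $x_{sj}=J_{ss}W_{sj}$. Then
\begin{equation}\label{eq:diff}
v(P)-v(Q)=\sum_{s,j}W_{sj}(J_{ss}-J_{js})=\sum_{s\ne j}(1-r_{js})\,x_{sj}.
\end{equation}

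\emph{Linear constraints on $W$.}
Fix $j$ and a full-support prior $\mu$. Choose $\zeta$ with $(\zeta Q)_s=(\mu Q)_sW_{sj}$ for all $s$, and let $z=\sum_s(\mu Q)_sW_{sj}^2$. The left side of \eqref{eq:chi} equals $z$, and $(\zeta P)_j=(\zeta QW)_j=z$.

If label $j$ occurs under $P$, keeping only its term on the right of \eqref{eq:chi} gives $z\ge z^2/(\mu P)_j$, so $z\le(\mu P)_j$. If it never occurs, column $j$ of $W$ is zero, and the same inequality holds. Since $(\mu P)_j=\sum_s(\mu Q)_sW_{sj}$, letting $\mu$ tend to the point mass at $\omega$ gives
\[
\sum_sJ_{\omega s}W_{sj}(1-W_{sj})\ge0 .
\]
Every real number $w$ satisfies $w(1-w)\le w$ and $w(1-w)\le1-w$. Use the first bound for $s\ne j$. Use the second for $s=j$, where $1-W_{jj}=\sum_{k\ne j}W_{jk}$. We obtain
\begin{equation}\label{eq:cons}
C_{\omega j}:=\sum_{s\ne j}r_{\omega s}x_{sj}+r_{\omega j}\sum_{k\ne j}x_{jk}\ge0 .
\end{equation}

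\emph{Multipliers.}
Let $\lambda=(\lambda_{\omega j})_{\omega\ne j}$. Since $r_{ss}=1$, the coefficient of $x_{sj}$ in $\sum_{\omega\ne j}\lambda_{\omega j}C_{\omega j}$ is
\[
\lambda_{sj}+\sum_{\omega\ne s,j}r_{\omega s}\lambda_{\omega j}+\sum_{\omega\ne s}r_{\omega s}\lambda_{\omega s}.
\]
These coefficients match those in \eqref{eq:diff} exactly when $\lambda$ is a fixed point of the map
\[
\Phi(\lambda)_{sj}=1-r_{js}-\sum_{\omega\ne s,j}r_{\omega s}\lambda_{\omega j}-\sum_{\omega\ne s}r_{\omega s}\lambda_{\omega s}.
\]
For $\lambda\in[0,1]^{m(m-1)}$, condition \eqref{eq:prec} gives
\[
1\ge\Phi(\lambda)_{sj}\ge1-2\sum_{\omega\ne s}r_{\omega s}\ge0 .
\]
By Brouwer's theorem, $\Phi$ has a fixed point in this cube. At that point, \eqref{eq:diff} and \eqref{eq:cons} give
\[
v(P)-v(Q)=\sum_{\omega\ne j}\lambda_{\omega j}C_{\omega j}\ge0 .
\]
Hence $\vl(Q)=v(Q)$, and Corollary~\ref{cor:full} gives full extraction.

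\paragraph{Part (iii).}
Use the setting of Section~\ref{sec:hyp}. Let $Q=(0,b)$ with $b$ slightly above $1/2$. Its precisions are $1/(1+b)$ and $1$, and its coordinates are $(0,B)$ with $B=b/(1-b)>1$. Let $P$ have coordinates $(\xi,B)$ for small $\xi>0$. Then $Q\succeq P$. Also $v(P)<v(Q)$, because the derivative of $g$ in its first argument is $2(1-B)<0$ at $(0,B)$.

For $b$ near $1/2$ and $\xi$ near $0$, all precisions of both types exceed any given threshold below $2/3$. By Corollary~\ref{cor:full}, full extraction fails when both types have positive probability. \qed

\subsection{Proof of Theorem~\ref{thm:loss}}

Let $v_{\lambda,f}$ be defined as $v$, with $G_{\lambda,f}$ in place of $G$. If $\mu$ is the prior proportional to $(\pi_\omega\lambda_\omega)_\omega$, then
\[
v_{\lambda,f}(P)=\sum_s\min_z\sum_\omega\pi_\omega\lambda_\omega P(s\mid\omega)\bigl(f(\omega)-z\bigr)^2
=\Bigl(\sum_\omega\pi_\omega\lambda_\omega\Bigr)\E_\mu\Var(f\mid s^P).
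\]
Every full-support $\mu$ arises from some $\lambda$. By Lemma~\ref{lem:chi},
\begin{equation}\label{eq:cone}
Q\succeq P\quad\Longleftrightarrow\quad v_{\lambda,f}(Q)\le v_{\lambda,f}(P)\ \text{ for all }\lambda,f .
\end{equation}

\paragraph{Sufficiency.}
Two datasets generate finitely many posteriors, so the inequalities in \eqref{eq:cone} survive sums and pointwise limits. If $G\in\mathcal C$, then $v$ satisfies LM on all of $\Theta$. Apply Theorem~\ref{thm:main}(ii) with $T=\Theta$ and $t=v$.

\paragraph{Necessity.}
The set $\mathcal C$ is a closed convex cone in the space of real functions on $\Delta(\Omega)$ with the topology of pointwise convergence. The continuous linear functionals on this space are the signed measures with finite support. If $G\notin\mathcal C$, separation gives such a measure $\sigma=\sigma^+-\sigma^-$ with
\[
\int G_{\lambda,f}\,d\sigma\ge0\ \text{ for all }\lambda,f,\qquad\int G\,d\sigma<0 .
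\]
Scale $\sigma$ so that $\int\mu\,d\sigma^\pm(\mu)\le\pi$ in every coordinate. Add masses at the vertices to each of $\sigma^+$ and $\sigma^-$ until this holds with equality. None of the integrals above changes, since all the integrands vanish at the vertices.

The two measures are now finitely supported probability measures with mean $\pi$. They are therefore the posterior distributions of datasets $P$ and $Q$, respectively. Add unused labels so that both have the same $n$. By \eqref{eq:cone}, $Q\succeq P$, while $v(Q)>v(P)$. Full extraction fails when both have positive probability.

\paragraph{The examples.}
Brier loss is a sum of least-squares risks. Under cross-entropy, $v(P)=H(\omega\mid s^P)$, which satisfies LM by the definition of the order with $Z=\omega$. Full extraction then holds for all $n$ and $F$, so cross-entropy belongs to $\mathcal C$ by the necessity just proved.

Finally, consider the edge of beliefs $(x,1-x,0,\dots,0)$, with $0<x<1$. There
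\[
\frac{G_{\lambda,f}}{x(1-x)}=\frac{\lambda_1\lambda_2\,(f(1)-f(2))^2}{\lambda_1x+\lambda_2(1-x)},
\]
which is convex in $x$. So $G/(x(1-x))$ is convex for every $G\in\mathcal C$. With finitely many actions, $G$ is piecewise linear on the edge, zero at its ends, and positive between them. It therefore has a concave kink in the interior. The ratio has a concave kink at the same point and is not convex. \qed

\section{Proofs for the discussion}\label{app:disc}

\begin{proof}[Proof of Proposition~\ref{prop:bits}]
Write $\boldsymbol\omega$ and $\boldsymbol s$ for the vectors of states and predictions.

(i) Here $v=\mathsf H$. Let $y$ be the output of an $\ell$-bit hash. By subadditivity of entropy and the independence of $h$, its value to type $P$ is
\[
v(P)-\frac1N\sum_iH(\omega_i\mid\boldsymbol s,y)
\le\frac1N\bigl[H(\boldsymbol\omega\mid\boldsymbol s)-H(\boldsymbol\omega\mid\boldsymbol s,y)\bigr]\le\frac\ell N .
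\]
His net gain from it is thus at most $\varepsilon\ell/N$.

He can choose $\ell=\lceil N(v(P)+\varepsilon^2/2)\rceil$. By Lemma~\ref{lem:hash}(a) with $Z_i=\omega_i$ and $X_i=s_i$, he then recovers all the labels with probability $1-o(1)$. By Lemma~\ref{lem:cont}, his loss is $o(1)$, at a rate that depends only on $m$ and $\varepsilon$. His net gain from this choice is at least $\varepsilon v(P)-\varepsilon^2$ for large $N$. Every optimal choice therefore has $\ell/N\ge v(P)-\varepsilon$.

(ii) Fix $P_0\in T$, and let $\mathcal B=\{Q\in T:v(Q)\ge v(P_0)+\varepsilon\}$. This set is compact, and $\mathsf H>\mathsf H(P_0)$ on it. Choose $\rho>\mathsf H(P_0)$ that is strictly below $\mathsf H$ on $\mathcal B$, and take a hash with $\lceil N\rho\rceil$ bits. By Lemmas~\ref{lem:hash}(a) and~\ref{lem:cont}, the loss tends to zero uniformly on a neighborhood of $P_0$.

For $Q\in\mathcal B$, fix a case $i$ and condition on $(\omega_i,s_i)$. The hash is then a uniformly random function of the other $N-1$ labels. By Lemma~\ref{lem:hash}(b), replacing its value by an independent uniform variable changes the law of $(\omega_i,\boldsymbol s,y)$ by $o(1)$, uniformly in $i$ and $Q$. By Lemma~\ref{lem:cont}, the loss on each case is at least $v(Q)-o(1)$.

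These are the two properties that Lemma~\ref{lem:lock} supplies in Appendix~\ref{app:menu}. The construction of the menu there applies unchanged.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:posted}]
The revenue $p\,F(v\ge p)$ is upper semicontinuous in $p$ and positive for some $p$, so it has a maximizer $p^*>0$. Choose $P_0$ in the support of $F$ with $0<v(P_0)<p^*/2$. By Theorem~\ref{thm:multi}(i), the compact set $\mathcal B=\{Q:v(Q)\ge p^*\}$ contains no $Q\succeq P_0$.

Keep full information at price $p^*$, and add the dataset of Lemma~\ref{lem:lock} at price $v(P_0)/2$. For large $K$, every type in $\mathcal B$ values the new dataset at less than its price and continues to pay $p^*$. Every type in a small neighborhood of $P_0$ bought nothing before and now strictly prefers the new dataset. That neighborhood has positive probability, so revenue strictly increases.
\end{proof}

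\end{document}
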